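\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Generic non-degeneracy for multiple Green functions]{A short proof of generic non-degeneracy for multiple Green functions on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(z;\tau)$ be the Green function of the flat torus $\C/(\mathbb Z+\mathbb Z\tau)$, and let
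\[
G_n(z_1,\dots,z_n;\tau)=\sum_{j<k}G(z_j-z_k;\tau)-n\sum_{j=1}^nG(z_j;\tau).
\]
Chen, Fu and Lin proved that $G_n(\cdot;\tau)$ has only non-degenerate critical points for almost every $\tau$. We give a short, self-contained proof that treats trivial and nontrivial critical points together. A null vector of the Hessian defines an elliptic function with purely imaginary periods. Two applications of the residue theorem then show that degeneracy cannot persist on an open set of $\tau$. It follows that the exceptional $\tau$ form a countable union of real analytic arcs and points.
\end{abstract}

\maketitle

\section{Introduction}

For $\tau$ in the upper half-plane $\HH$, put $\omega_1=1$, $\omega_2=\tau$, $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$ and $E_\tau=\C/\Lambda_\tau$. The Green function $G(z)=G(z;\tau)$ is the solution with mean zero of
\[
-\Delta G=\delta_0-\frac1{\im\tau}\quad\text{on }E_\tau .
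\]
Fix an integer $n\ge1$. The \emph{multiple Green function} is
\begin{equation}\label{Gn}
G_n(\boldsymbol z;\tau):=\sum_{j<k}G(z_j-z_k;\tau)-n\sum_{j=1}^nG(z_j;\tau),
\end{equation}
which we regard as a function on the open set
\[
\Omega:=\{(\boldsymbol z,\tau)\in\C^n\times\HH\;:\;0,z_1,\dots,z_n\text{ are distinct in }E_\tau\}.
\]
Its gradient $\nabla G_n$ and Hessian $D^2G_n$ are always taken with respect to $\boldsymbol z\in\C^n=\R^{2n}$.

\medskip
\noindent{\bf Definition.} {\it A critical point $\ba$ of $G_n(\cdot;\tau)$ is degenerate if $D^2G_n(\ba;\tau)\bv=0$ for some $\bv\neq0$. Following \cite{CLW}, it is trivial if the set $\{a_1,\dots,a_n\}\subset E_\tau$ is invariant under $z\mapsto-z$, and nontrivial otherwise. We write
\[
\mathcal O_n:=\{\tau\in\HH\;:\;G_n(\cdot;\tau)\text{ has a degenerate critical point}\}.
\]}

The interest in $G_n$ comes from the curvature equation
\begin{equation}\label{mfe}
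\Delta u+e^u=\rho\delta_0\quad\text{on }E_\tau .
\end{equation}
When solutions blow up as $\rho\to8\pi n$, their blowup points form a critical point of $G_n$. Chai, Lin and Wang related these critical points to the Lam\'e equation
\begin{equation}\label{lame}
y''=\big(n(n+1)\wp(z;\tau)+B\big)y
\end{equation}
and obtained the following result.

\begin{Theorem}\cite{CLW}
Equation \eqref{mfe} with $\rho=8\pi n$ is solvable exactly when $G_n(\cdot;\tau)$ has a nontrivial critical point. Up to permutations there are at most $2n+1$ trivial critical points, with equality for almost every $\tau$.
\end{Theorem}

To construct or count bubbling solutions, one needs the critical points to be non-degenerate. Chen and Lin settled the case of rectangular tori.

\begin{Theorem}\cite{CL21}\label{thmB}
If $\tau\in i\R_{>0}$, then every critical point of $G_n(\cdot;\tau)$ is trivial and non-degenerate. In particular, $\mathcal O_n\subset\HH\setminus i\R_{>0}$.
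\end{Theorem}

Chen, Fu and Lin \cite[Theorem 1.1]{CFL} then proved that $\mathcal O_n$ has measure zero. Their proof has two separate parts. For trivial critical points, it quotes Lin's description \cite{Lin} of the degeneracy locus by the Lin--Wang curves of \cite{EGMP}. For nontrivial ones, it computes $\det D^2G_n$ by adapting \cite{LW3}, using the hyperelliptic curve of \eqref{lame} and the universal law of \cite{CL25} for the monodromy data. It then applies Sard's theorem to Lin's parametrization of the zeros of the pre-modular forms of \cite{LW2}. The second part was recently strengthened by Chen and Lin.

\begin{Theorem}\cite{CL26}\label{thmC}
For every $\tau\in\HH$, all nontrivial critical points of $G_n(\cdot;\tau)$ are non-degenerate.
\end{Theorem}

The proof of Theorem \ref{thmC} uses the same Hessian formula and universal law, together with a new inequality for finite-part integrals. To deduce that $\mathcal O_n$ has measure zero, one still needs the separate analysis of trivial critical points.

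The purpose of this paper is to prove the theorem of Chen, Fu and Lin without any of these results. We obtain it in the following form.

\begin{theorem}\label{main}
For every $n\ge1$, the set $\mathcal O_n$ is a countable union of real analytic arcs and points. In particular it has Lebesgue measure zero, so for almost every $\tau$ all critical points of $G_n(\cdot;\tau)$ are non-degenerate.
\end{theorem}

Arcs do occur, since $\mathcal O_n$ contains the Lin--Wang curves \cite{Lin}. The description by arcs also follows from \cite{Lin} and Theorem \ref{thmC}, so what is new here is the proof. It does not recover Theorem \ref{thmC} or the enumeration of the curves. For the use of $\mathcal O_n$ in counting solutions of \eqref{mfe} with $\rho$ near $8\pi n$, see \cite[Theorem 1.2]{CFL}.

Instead of computing the determinant of the Hessian, we follow one of its null vectors as $\tau$ varies. By real analyticity, Theorem \ref{main} reduces to the next statement.

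\begin{theorem}\label{key}
Let $U\subset\HH$ be open and nonempty. There are no smooth maps $\ba:U\to\C^n$ and $\bv:U\to\C^n\setminus\{0\}$ such that, for all $\tau\in U$, we have $(\ba(\tau),\tau)\in\Omega$ and
\begin{equation}\label{family}
\nabla G_n(\ba(\tau);\tau)=0,\qquad D^2G_n(\ba(\tau);\tau)\,\bv(\tau)=0 .
\end{equation}
\end{theorem}

The proof applies one contour integral twice. Although it is self-contained, its ingredients have precedents. The function $f$ of Section \ref{sec2} is, at a critical point, the logarithmic derivative of the Hermite--Halphen solution of \eqref{lame} used in \cite{CLW}. The contour integral is Riemann's bilinear relation on a varying torus. Its first application is an infinitesimal form of the universal law of \cite{CL25}, whose relevance to degeneracy was found in \cite{CFL}. Its second application concerns the differentials of the second kind studied in \cite{EGMP}, and uses the familiar principle that periods control the deformations of a differential; compare \cite{GK}.

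Section \ref{sec2} attaches an elliptic function to a null vector of the Hessian. Section \ref{sec3} contains the contour integral and the proof of Theorem \ref{key}. Theorem \ref{main} is deduced in Section \ref{sec4}.

\section{Connection with a Riccati equation}\label{sec2}

Throughout, a prime denotes $d/dz$. The parameter $t$ is real, and a dot denotes the derivative in $t$ at $t=0$ with $z$ held fixed.

Let $\zeta$ and $\wp=-\zeta'$ be the Weierstrass functions of $\Lambda_\tau$, and let $\eta_k=\zeta(z+\omega_k)-\zeta(z)$. Recall that $\tau\eta_1-\eta_2=2\pi i$, and that $\zeta(z;\tau)-1/z$ is holomorphic in $(z,\tau)$ near $z=0$ and vanishes at $z=0$. We use the standard formula (see \cite{LW})
\begin{equation}\label{Gz}
Z(z):=-4\pi\frac{\partial G}{\partial z}(z)=\zeta(z)-\eta_1z+2\pi i\,\frac{\im z}{\im\tau}.
\end{equation}
It holds because both sides are odd and doubly periodic, and both have $\bar z$-derivative $\pi(\delta_0-1/\im\tau)$. In particular, $\nabla G_n$ is real analytic on $\Omega$.

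\subsection{The elliptic function of a configuration}
For $(\ba,\tau)\in\Omega$, define
\begin{equation}\label{f}
\begin{split}
f(z)=f(z;\ba,\tau)&:=\sum_{j=1}^nZ(z-a_j)-nZ(z)\\
&\phantom{:}=\sum_{j=1}^n\Big(\zeta(z-a_j)-\zeta(z)+\eta_1a_j-2\pi i\,\frac{\im a_j}{\im\tau}\Big).
\end{split}
\end{equation}
This is an elliptic function. Its poles in $E_\tau$ are simple, with residue $1$ at each $a_j$ and residue $-n$ at $0$.

Adding a lattice point to $a_j$ changes neither $f$ nor $G_n$. We may therefore assume that $0,a_1,\dots,a_n$ lie in the interior of a period parallelogram
\[
\Pi=\{z_0+r+s\tau\;:\;0\le r,s\le1\}.
\]
This remains true, with the same $z_0$, for all nearby $(\ba,\tau)$. For an elliptic function $\phi$ without poles on $\partial\Pi$, we define its \emph{periods} by integrating along the sides of $\Pi$:
\[
P_k(\phi):=\int_{z_0}^{z_0+\omega_k}\phi(z)\,dz,\qquad k=1,2 .
\]
The function $H(z)=\sum_jG(z-a_j)-nG(z)$ is real and doubly periodic, and $\re(f\,dz)=-2\pi\,dH$. Hence, for every $(\ba,\tau)$,
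\begin{equation}\label{imag}
P_1(f),\,P_2(f)\in i\R .
\end{equation}

\begin{lemma}\label{local}
Let $(\ba(t),\tau(t))$ be a smooth curve in $\Omega$ that passes through $(\ba,\tau)$ at $t=0$ and satisfies $\nabla G_n(\ba(t);\tau(t))=O(t^2)$. Then the derivative $\dot f$ of $f$ along this curve is holomorphic on $\Pi\setminus\{a_1,\dots,a_n\}$. Moreover, at $t=0$ and as $x=z-a_j\to0$,
\begin{equation}\label{exp}
f=\frac1x+d_jx+O(x^2),\qquad \dot f=\dot a_j\Big(\frac1{x^2}-d_j\Big)+O(x),
\end{equation}
where $d_j$ depends only on $(\ba,\tau)$.
\end{lemma}

\begin{proof}
The principal part $-n/z$ of $f$ at $0$ does not depend on $t$, which gives the first assertion. Near $a_j$, write
\[
f=\frac1{z-a_j(t)}+h(z-a_j(t);t),
\]
where $h(x;t)$ is smooth, and holomorphic in $x$. Since $Z$ is odd and $Z(x)-1/x\to0$ as $x\to0$,
\[
h(0;t)=\sum_{k\ne j}Z(a_j(t)-a_k(t))-nZ(a_j(t))=-4\pi\frac{\partial G_n}{\partial z_j}(\ba(t);\tau(t))=O(t^2).
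\]
Thus $h(0;0)=h_t(0;0)=0$. As $\dot f=\dot a_jx^{-2}-\dot a_jh_x(x;0)+h_t(x;0)$, we obtain \eqref{exp} with $d_j=h_x(0;0)$.
\end{proof}

\subsection{The elliptic function of a null vector}
Let $\ba$ be a critical point. By \eqref{exp}, applied to the constant curve, $f'+f^2$ has no pole at any $a_j$. So $f'+f^2-n(n+1)\wp$ is an elliptic function with at most one simple pole in $E_\tau$. It is therefore a constant $B$:
\begin{equation}\label{riccati}
f'+f^2=n(n+1)\wp+B .
\end{equation}
This is the Riccati form of \eqref{lame}. A null vector of the Hessian gives a solution of its linearization.

\begin{lemma}\label{null}
Let $\ba$ be a critical point of $G_n(\cdot;\tau)$, and let $D^2G_n(\ba;\tau)\bv=0$ with $\bv\ne0$. Put
\begin{equation}\label{w}
w(z):=\frac{d}{dt}\Big|_{t=0}f(z;\ba+t\bv,\tau)=\sum_{j=1}^n\Big(v_j\wp(z-a_j)+\eta_1v_j-2\pi i\,\frac{\im v_j}{\im\tau}\Big).
\end{equation}
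Then $w\not\equiv0$, both periods of $w$ lie in $i\R$, and
\begin{equation}\label{wexp}
w=v_j\Big(\frac1{x^2}-d_j\Big)+O(x)\quad\text{as }x=z-a_j\to0 .
\end{equation}
Furthermore, there is a constant $\beta\in\C$ such that
\begin{equation}\label{lin}
w'+2fw=\beta .
\end{equation}
\end{lemma}

\begin{proof}
Since some $v_j$ is nonzero, $w$ has a pole. Differentiating \eqref{imag} along the curve $(\ba+t\bv,\tau)$ gives $P_k(w)\in i\R$. On this curve $\nabla G_n=O(t^2)$, so Lemma \ref{local} gives \eqref{wexp}. Consequently, near $a_j$,
\[
w'=-\frac{2v_j}{x^3}+O(1),\qquad fw=\frac{v_j}{x^3}+O(1).
\]
Thus the only possible pole of the elliptic function $w'+2fw$ in $E_\tau$ is a simple pole at $0$, and so it is constant.
\end{proof}

\section{A formula for the variation of periods}\label{sec3}

In this section we prove Theorem \ref{key}. Fix $\tau\in\HH$, a period parallelogram $\Pi$ as above, and $\xi\in\C$. For small $t$, let $\phi(\cdot;t)$ be an elliptic function for the lattice $\Lambda_{\tau+t\xi}$. We assume that $\phi(z;t)$ is finite and smooth in $(z,t)$ for $z$ near $\partial\Pi$, and we write
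\[
\dot P_1(\phi):=\frac d{dt}\Big|_{t=0}\int_{z_0}^{z_0+1}\phi(z;t)\,dz,\qquad
\dot P_2(\phi):=\frac d{dt}\Big|_{t=0}\int_{z_0}^{z_0+\tau+t\xi}\phi(z;t)\,dz .
\]

\begin{proposition}\label{bilinear}
Let $\psi$ be an elliptic function for $\Lambda_\tau$ without poles on $\partial\Pi$. Suppose that $\dot\phi$ has a meromorphic primitive $\Phi$ in a neighborhood of $\Pi$, and that all residues of $\Phi\psi$ in $\Pi$ vanish. Then, at $t=0$,
\begin{equation}\label{var}
\xi\,P_1(\phi\psi)=P_1(\psi)\,\dot P_2(\phi)-P_2(\psi)\,\dot P_1(\phi).
\end{equation}
\end{proposition}

\begin{proof}
Differentiating $\phi(z+1;t)=\phi(z;t)$ and $\phi(z+\tau+t\xi;t)=\phi(z;t)$ in $t$ gives
\[
\dot\phi(z+1)-\dot\phi(z)=0,\qquad \dot\phi(z+\tau)-\dot\phi(z)=-\xi\phi'(z).
\]
We integrate in $z$ and find the constants by setting $z=z_0$. The result is
\begin{align*}
\Phi(z+1)-\Phi(z)&=\dot P_1(\phi)&&\text{for }z\in[z_0,z_0+\tau],\\
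\Phi(z+\tau)-\Phi(z)&=\dot P_2(\phi)-\xi\phi(z)&&\text{for }z\in[z_0,z_0+1].
\end{align*}
By the residue theorem, pairing opposite sides of $\Pi$, we get
\[
0=\int_{\partial\Pi}\Phi\psi\,dz=\dot P_1(\phi)P_2(\psi)-\dot P_2(\phi)P_1(\psi)+\xi P_1(\phi\psi).\qedhere
\]
\end{proof}

We apply this first to $(\phi,\psi)=(f,w)$ and then to $(\phi,\psi)=(w,1/w)$.

\begin{proof}[Proof of Theorem \ref{key}]
Suppose that $\ba(\tau)$ and $\bv(\tau)$ satisfy \eqref{family}. After adding to each $a_j(\tau)$ a fixed integer combination of $1$ and $\tau$, and shrinking $U$, we may assume that $0,a_1(\tau),\dots,a_n(\tau)$ lie inside $\Pi$ for all $\tau\in U$, with one fixed vertex $z_0$. Section \ref{sec2} provides $f$, $w$ and $\beta$, all depending smoothly on $\tau\in U$.

\medskip
{\bf Step 1.} We show that $\beta=0$ for every $\tau\in U$.

Fix $\tau\in U$ and $\xi\in\C$, and let dots refer to the curve $(\ba(\tau+t\xi),\tau+t\xi)$. Since $\nabla G_n$ vanishes on this curve, Lemma \ref{local} applies. Thus $\dot f$ has no residues in $\Pi$, and so it has a meromorphic primitive $\Phi$ near $\Pi$. Both $\Phi$ and $w$ are holomorphic on $\Pi\setminus\{a_1,\dots,a_n\}$. Near $a_j$, by \eqref{exp} and \eqref{wexp},
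\[
\Phi w=\Big[C_j-\dot a_j\Big(\frac1x+d_jx\Big)+O(x^2)\Big]\Big[v_j\Big(\frac1{x^2}-d_j\Big)+O(x)\Big]
\]
for some constant $C_j$. The residue is $\dot a_jv_jd_j-\dot a_jv_jd_j=0$. Also $P_1(fw)=\beta/2$ by \eqref{lin}. Proposition \ref{bilinear} therefore gives
\begin{equation}\label{law}
\tfrac12\,\xi\beta=P_1(w)\,\dot P_2(f)-P_2(w)\,\dot P_1(f).
\end{equation}
All four factors on the right lie in $i\R$, by \eqref{imag} and Lemma \ref{null}. Hence $\xi\beta$ is real for every $\xi\in\C$, which forces $\beta=0$.

\medskip
{\bf Step 2.} We derive a contradiction.

By Step 1, $w'/w=-2f$. Comparing residues, we see that for every $\tau\in U$ the function $w$ has a zero of order $2n$ at $0$, a double pole at each $a_j$, and no other zeros or poles in $\Pi$.

We may assume that $N:=(|P_1(w)|^2+|P_2(w)|^2)^{1/2}$ is constant on $U$. Indeed, if $N\not\equiv0$, we shrink $U$ so that $N>0$ and replace $\bv$ by $\bv/N$, which replaces $w$ by $w/N$. Now the smooth map
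\[
U\ni\tau\longmapsto(P_1(w),P_2(w))\in(i\R)^2
\]
takes its values in a circle or a point, while $U$ has real dimension two. So, fixing $\tau\in U$, we can choose $\xi\ne0$ such that along $\tau+t\xi$
\[
\dot P_1(w)=\dot P_2(w)=0 .
\]

The principal part of $w$ at $a_j$ is $v_j(z-a_j)^{-2}$ for all parameters, so that of $\dot w$ is
\[
\frac{2v_j\dot a_j}{(z-a_j)^3}+\frac{\dot v_j}{(z-a_j)^2}.
\]
Similarly, $w$ vanishes to order $2n$ at $0$ for all parameters, so $\dot w=O(z^{2n})$. It follows that $\Phi(z):=\int_0^z\dot w$ is single-valued and meromorphic near $\Pi$. Its only poles in $\Pi$ are at the $a_j$ and have order at most two, and $\Phi=O(z^{2n+1})$ at $0$. Hence $\Phi/w$ is holomorphic on $\Pi$. Proposition \ref{bilinear} with $(\phi,\psi)=(w,1/w)$ gives
\[
\xi=\xi P_1(1)=P_1(1/w)\,\dot P_2(w)-P_2(1/w)\,\dot P_1(w)=0,
\]
contrary to the choice of $\xi$.
\end{proof}

\begin{Remark}
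The two steps relate to earlier work as follows. By \eqref{riccati}, $y=\exp\int f$ solves \eqref{lame}. Write its multipliers as $e^{P_1(f)}=e^{-2\pi is}$ and $e^{P_2(f)}=e^{2\pi ir}$. At a nontrivial critical point, \eqref{law} is the law $d\tau\wedge dB=8\pi^2dr\wedge ds$ of \cite{CL25} evaluated on two tangent vectors. In Step 2, $w\,dz$ is a constant multiple of $dz/y^2$, and the collinearity of its periods is the condition that defines the Lin--Wang curves in \cite{EGMP}.
\end{Remark}

\section{Non-degeneracy for generic tori}\label{sec4}

To pass from Theorem \ref{key} to Theorem \ref{main}, we need a weak form of the classical stratification of real analytic sets. We include its well-known proof; compare \cite{Mit}. Manifolds are assumed to be second countable.

\begin{lemma}\label{strata}
The zero set of a real analytic function $F$ on a real analytic manifold $M$ is a countable union of connected real analytic submanifolds of $M$.
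\end{lemma}

\begin{proof}
We use induction on $m=\dim M$, the case $m=0$ being clear. Covering $M$ by countably many charts, we may assume that $M$ is a ball in $\R^m$. If $F\equiv0$ there is nothing to prove. Otherwise $F$ vanishes to finite order at each of its zeros, so each zero lies in one of the sets
\[
S_\alpha=\{\partial^\alpha F=0,\ \nabla\partial^\alpha F\ne0\},\qquad\alpha\in\mathbb Z_{\ge0}^m .
\]
Each nonempty $S_\alpha$ is a real analytic submanifold of dimension $m-1$, and the induction hypothesis applies to $F|_{S_\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal D$ be the zero set of the real analytic function
\[
(\ba,\tau,\bv)\longmapsto|\nabla G_n(\ba;\tau)|^2+|D^2G_n(\ba;\tau)\bv|^2
\]
on $\Omega\times(\C^n\setminus\{0\})$, and let $p(\ba,\tau,\bv)=\tau$. Then $\mathcal O_n=p(\mathcal D)$. By Lemma \ref{strata}, $\mathcal D$ is a countable union of real analytic submanifolds. It suffices to describe $p(M)$ for one such submanifold $M$.

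If $p|_M$ had rank two at some point, it would have a smooth section over an open subset of $\HH$. Theorem \ref{key} excludes this, so the rank is at most one everywhere.

The points of rank one therefore form an open subset of $M$. By the constant rank theorem, this subset is a countable union of open sets, each of which $p$ maps onto a real analytic arc. The points of rank zero form the zero set of the real analytic function $|d(p|_M)|^2$. By Lemma \ref{strata}, this set is a countable union of connected submanifolds, and $p$ is constant on each of them. Hence $p(M)$ is a countable union of real analytic arcs and points. So is $\mathcal O_n$, which consequently has Lebesgue measure zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLW} C.-L. Chai, C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: I}, Camb. J. Math. \textbf{3} (2015), 127--274.

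\bibitem{CFL} Z. Chen, E. Fu and C.-S. Lin, \emph{Generic non-degeneracy of critical points of multiple Green functions on torus and applications to curvature equations}, arXiv:2503.06935.

\bibitem{CL21} Z. Chen and C.-S. Lin, \emph{Exact number and non-degeneracy of critical points of multiple Green functions on rectangular tori}, J. Differential Geom. \textbf{118} (2021), 457--485.

\bibitem{CL25} Z. Chen and C.-S. Lin, \emph{Monodromy of generalized Lam\'e equations with Darboux--Treibich--Verdier potentials: A universal law}, arXiv:2404.01879.

\bibitem{CL26} Z. Chen and C.-S. Lin, \emph{Structure of critical points of multiple Green functions on flat torus and applications}, arXiv:2610.07830.

\bibitem{EGMP} A. Eremenko, A. Gabrielov, G. Mondello and D. Panov, \emph{Moduli spaces for Lam\'e functions and Abelian differentials of the second kind}, Commun. Contemp. Math. \textbf{24} (2022); arXiv:2006.16837.

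\bibitem{GK} S. Grushevsky and I. Krichever, \emph{The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces}, arXiv:0810.2139.

\bibitem{Lin} C.-S. Lin, article in J. Differential Geom.; its results are quoted here as reported in \cite[Sections 1 and 4]{CFL}.

\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Elliptic functions, Green functions and the mean field equations on tori}, Ann. of Math. (2) \textbf{172} (2010), 911--954.

\bibitem{LW2} C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: II}, J. \'Ec. polytech. Math. \textbf{4} (2017), 557--593.

\bibitem{LW3} C.-S. Lin and C.-L. Wang, \emph{Geometric quantities arising from bubbling analysis of mean field equations}, arXiv:1609.07204.

\bibitem{Mit} B. S. Mityagin, \emph{The zero set of a real analytic function}, Math. Notes \textbf{107} (2020), 529--530.

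\end{thebibliography}

\end{document}
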